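\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\epsilon}

\title{The Optimal Supply for Jointly Differentially Private Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the supply per resource that an $(\eps,\delta)$-jointly differentially private algorithm needs in order to always return a feasible packing within $\alpha n$ of the optimum, for $n$ agents and $m$ resources.
The known requirement $\tilde O(\sqrt m/(\alpha\eps))$ was regarded as optimal up to logarithmic factors.
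We show that when each agent demands one bundle, the dependence on $m$ is only logarithmic once $m$ exceeds $1/\alpha^2$.
Our bounds are tight for every number of bundles per agent, and our algorithms run in time linear in $n$.
We also give an algorithm for $\delta=0$ whose supply requirement does not depend on $n$.
\end{abstract}

\section{Introduction}

A hospital network has $m$ kinds of equipment and $b$ hours available on each.
Each of $n$ patients needs a certain combination of equipment, and the network wants to schedule the treatments of the greatest total benefit.
One patient, Carol, would like to keep her needs to herself.
If the schedule is optimal, the other patients can pool their appointments, see which machines have hours unaccounted for, and infer her treatment.
The network can prevent this by leaving a random number of hours idle, but it can afford to do so only if $b$ is large.
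\emph{How large does $b$ have to be?}

The privacy requirement in this example is joint differential privacy~\cite{KPRU}: what the other agents receive, taken together, should reveal almost nothing about any one agent.
Following Hsu et al.~\cite{HHRRW,HHRW}, Huang and Zhu~\cite{HZ18} showed that a supply of $\tilde O(\sqrt m/(\alpha\eps))$ suffices for an additive loss of $\alpha n$.
The main theorem of their subsequent paper~\cite{HZ19}, where each agent demands one bundle, attains this supply in time linear in $n$.

That paper describes the supply requirement as optimal up to logarithmic factors, citing a lower bound from~\cite{HZ18}.
However, the lower bound is proved in a model where an agent may list arbitrarily many alternative bundles.
It does not cover agents with one bundle, or with a short list.
Even for long lists, the two bounds differ by logarithmic factors in $m$ and $n$.
This leaves the following question.

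\begin{quote}\em
What is the minimum supply for jointly private packing, and can it be attained in time linear in the number of agents?
\end{quote}

\subsection{Our Contributions}

Let each agent list $\ell$ bundles, so that $\ell=1$ is the model of~\cite{HZ19}.
Call a fractional allocation \emph{$\alpha$-accurate} if it is feasible and has value at least $\opt-\alpha n$.
Throughout, $\alpha,\eps\in(0,1]$, the letters $C$ and $c$ denote sufficiently large and sufficiently small absolute constants, and
\begin{equation}\label{eq:par}
\eta=\frac{\alpha^2}{\ln(3\ell)},\qquad s=\min\{m,\lceil1/\eta\rceil\},\qquad \Lambda=\ln\frac{em}{s},\qquad L=\ln\frac1\delta .
\end{equation}
One can think of $s$ as the number of resources through which a single agent can leak information.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1/e$ and
\[
B=\frac{\Lambda\sqrt{s\cdot\min\{s,L\}}+L}{\alpha\eps}.
\]
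If $b\ge CB$, there is an $(\eps,\delta)$-jointly differentially private algorithm with the following properties.
\begin{enumerate}
\item Its output is $\alpha$-accurate with probability one.
\item For every $\beta\le1/2$, it stops within $O(n\log(1/\beta))$ time with probability $1-\beta$, up to a factor that depends only on $m,\ell,\alpha$.
\end{enumerate}
This factor is polynomial in $m,\ell,1/\alpha$ if $b\ge C\Lambda(\sqrt{sL}+L)/(\alpha\eps)$.
The two requirements on $b$ agree up to a factor of $2$ whenever $L\le s$ or $s=m$.
\end{theorem}

The next theorem, with $\beta=0$, shows that $B$ is the right answer.

\begin{theorem}\label{thm:hard}
Let $\alpha\le c$, $0\le\delta\le\eps^2/(100s)$ and $0\le\beta\le1/100$, with $\beta+\delta>0$.
Suppose that for every $n$ some $(\eps,\delta)$-jointly differentially private algorithm is $\alpha$-accurate with probability at least $1-\beta$ on all instances with supply $b$. Then
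\[
b\ge c\cdot\frac{\Lambda\sqrt{s\cdot\min\{s,L\}}+\ln(1/\max\{\beta,\delta\})}{\alpha\eps}.
\]
\end{theorem}

We also treat pure privacy, for which the earlier requirement was $\tilde O(m\sqrt n/(\alpha\eps))$~\cite{HZ18}.

\begin{theorem}\label{thm:pure}
Let $\beta\in(0,1)$. If $b\ge C\big(s(1+|\ln(\eta m)|)+\ln(1/\beta)\big)/(\alpha\eps)$, there is an $(\eps,0)$-jointly differentially private algorithm that is $\alpha$-accurate with probability at least $1-\beta$.
Its running time is linear in $n$ and exponential in $m$.
\end{theorem}

Table~\ref{tab} specializes the results to $\ell=1$.
For fixed $\alpha$, the dependence on $m$ drops from $\sqrt m$ to $\log m$.
For every $\ell$, and $L\le m$, Theorem~\ref{thm:main} needs only $O(\sqrt{mL}/(\alpha\eps))$ supply, which closes the logarithmic gap in~\cite{HZ18}.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
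\hline
Reference & Privacy & Min supply & Time in $n$\\\hline
Huang and Zhu~\cite{HZ18} & $(\eps,\delta)$ & $\tilde O\big(\frac{\sqrt m}{\alpha\eps}\big)$ & $\tilde O(n^3)$\\
Huang and Zhu~\cite{HZ19} & $(\eps,\delta)$ & $\tilde O\big(\frac{\sqrt m}{\alpha\eps}\big)$ & $O(n)$\\
\textbf{This paper}, $m\le\alpha^{-2}$ & $(\eps,\delta)$ & $\Theta\big(\frac{\sqrt{mL}}{\alpha\eps}\big)$ & $O(n)$\\
\textbf{This paper}, $m\ge\alpha^{-2}$ & $(\eps,\delta)$ & $\Theta\big(\frac{\sqrt L\log(2\alpha^2m)}{\alpha^2\eps}\big)$ & $O(n)$\\\hline
Huang and Zhu~\cite{HZ18} & $(\eps,0)$ & $\tilde O\big(\frac{m\sqrt n}{\alpha\eps}\big)$ & $\tilde O(n)$\\
\textbf{This paper}, $m\le\alpha^{-2}$ & $(\eps,0)$ & $O\big(\frac{m}{\alpha\eps}\log\frac{2}{\alpha^2m}\big)$ & $O(n)$\\
\textbf{This paper}, $m\ge\alpha^{-2}$ & $(\eps,0)$ & $\Theta\big(\frac{\log(2\alpha^2m)}{\alpha^3\eps}\big)$ & $O(n)$\\\hline
\end{tabular}
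\caption{One bundle per agent and success probability $0.99$. Our $(\eps,\delta)$ rows are shown for $e^{-s}\le\delta\le\eps^2/(100s)$.}\label{tab}
\end{table}

Like its predecessors, our main algorithm posts private prices and averages the agents' responses.
It differs from them in three ways.
First, a resource is not measured until a sparse test or an audit wakes it.
A positive test raises a price by $\eta$, and prices never fall, so an agent can contribute only $O(s)$ demand to such tests before she is priced out.
Second, prices are driven by a barrier function, and a resource is measured more precisely as it approaches its barrier.
This avoids the logarithm in the regret of multiplicative weights.
Third, a hierarchy of audits finds the few resources whose accumulated noise is unusually large and reduces their future noise.
This avoids a union bound over the resources.

The results have some limits.
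We have not optimized constants, and the polynomial in $m$ and $1/\alpha$ in our running time is larger than that of~\cite{HZ19}.
For algorithms that may fail with probability $\beta>\delta$, one corner of the range of Theorem~\ref{thm:hard} is not settled: if $\delta<e^{-m}$ and $\eta m\ll1$, our bounds may differ by a factor $O(\log(1/(\eta m)))$.
Elsewhere in that range the three theorems match up to constants.

\subsection{Related Work}

Differential privacy is due to Dwork et al.~\cite{DMNS}; we use its basic composition and group privacy properties~\cite{DR} freely.
After~\cite{HZ18,HZ19}, Chen and Chua~\cite{CC} bounded the expected optimality gap and constraint violation of noisy dual mirror descent for convex resource allocation, and Yang et al.~\cite{YZMR} studied online allocation.
Linear programs under standard differential privacy~\cite{HRRU,ENNV} are a different problem, since the whole solution is published.

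Trading a factor $\sqrt m$ for $(\log m)/\alpha$ is familiar from private multiplicative weights~\cite{HR} and low-sensitivity linear programs~\cite{HRRU}.
Under joint privacy, the closest precedent is a solver that Cummings et al.~\cite{CKRW} designed for aggregative games, in which agents run no-regret learners against privately selected constraints.
Its constraint violation is polylogarithmic in $m$ but of order $\sqrt{n/\eps}$.
Applied to packing, it would give a polylogarithmic dependence on $m$ when $n=O(b)$, but in general its supply requirement grows with $\sqrt n$.

Several of our tools have antecedents.
Charging an agent only for the positive tests she contributes to goes back to private set cover~\cite{GLMRT} and to individual versions of the sparse vector technique~\cite{KMS,CL}.
The union bound for counting queries was removed in~\cite{DK,GKM}, following~\cite{SU}, and our audits adapt the iterated correction of~\cite{GKM} to an evolving process.
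Polynomial barriers remove a similar logarithm for bandits~\cite{AB}.
Repeating an algorithm until it passes a noisy check is a form of private selection~\cite{LT}.
Our lower bound reduces from query release, as does that of~\cite{HZ18}.
It uses the fingerprinting and direct-sum ideas of~\cite{BUV} and the row replication of~\cite{SU}.

\section{Model}

\paragraph*{Packing}
Agent $i\in[n]$ has $\ell$ bundles.
Bundle $k$ has value $v_{ik}\in[0,1]$ and demand vector $a_{ik}\in[0,1]^m$, and these are her private data.
A shorter list is padded by repetition.
An allocation is a vector $x\ge0$ with $\sum_kx_{ik}\le1$ for every $i$. Write
\[
\textstyle \val(x)=\sum_{i,k}v_{ik}x_{ik},\qquad \load_j(x)=\sum_{i,k}a_{ikj}x_{ik}.
\]
The allocation is feasible if $\load_j(x)\le b$ for all $j\in[m]$, and $\opt$ is the largest feasible value.
As in~\cite{HZ19}, supplies are equal, allocations are fractional, and $n,m,b$ are public.
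Running times count real arithmetic and sampling operations.

\paragraph*{Differential Privacy and Joint Differential Privacy}
Two datasets are $i$-neighbors if they agree outside agent $i$.
A mechanism $\mathcal M$ is \emph{$(\eps,\delta)$-differentially private} if
\[
\Pr[\mathcal M(\mathcal D)\in S]\le e^\eps\,\Pr[\mathcal M(\mathcal D')\in S]+\delta
\]
for all $i$, all $i$-neighbors $\mathcal D,\mathcal D'$, and all events $S$.
An allocation mechanism is \emph{$(\eps,\delta)$-jointly differentially private} if this holds for all events $S$ that depend only on the allocations to agents other than $i$.

A \emph{billboard algorithm} publishes a message, from which each agent computes her allocation using only her own data.
Our messages will also determine a price vector $p\ge0$.

\begin{lemma}[Billboard Lemma~\cite{HHRRW}]\label{lem:bill}
If the message of a billboard algorithm is $(\eps,\delta)$-differentially private, then its allocation is $(\eps,\delta)$-jointly differentially private.
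\end{lemma}

\section{Technical Preliminaries}

Dividing $\alpha$, $\eps$ or $\delta$ by a constant increases the supply requirements in Theorems~\ref{thm:main} and~\ref{thm:pure} by at most a constant factor.
So we assume $\alpha\le1/10$, and aim for $O(\alpha)$-accuracy with $(O(\eps),O(\delta))$-privacy.

We may also assume
\begin{equation}\label{eq:nb}
b\le n\le mb/\alpha .
\end{equation}
If $n<b$, every agent can take her best bundle.
If $\theta=mb/(\alpha n)<1$, a feasible allocation puts total mass at most $mb/\theta=\alpha n$ on bundles with $\|a_{ik}\|_\infty>\theta$.
Each agent replaces these bundles by the empty bundle of value zero and divides her other demands by $\theta$.
The supply becomes $b/\theta=\alpha n/m\ge b$, which satisfies~\eqref{eq:nb}.

\subsection{Lagrangian}

For prices $p\ge0$, the dual objective
\[
\textstyle D(p)=b\|p\|_1+\sum_i\max\big\{0,\ \max_k(v_{ik}-\langle a_{ik},p\rangle)\big\}
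\]
is at least $\opt$. Define
\[
\err(x,p)=\max\Big\{\max_j\load_j(x)-b,\ \ \frac bn\big(D(p)-\val(x)\big)\Big\}.
\]
If $\err(x,p)\le A\alpha b$, then $x/(1+A\alpha)$ is $2A\alpha$-accurate.
Our goal is therefore $\err=O(\alpha b)$.
By the next lemma, proved in Appendix~\ref{app:cert}, a constant success probability is enough.

\begin{lemma}\label{lem:cert}
Suppose a billboard algorithm has an $(\eps,\delta)$-differentially private message and, on every dataset, achieves $\err\le A\alpha b$ with probability at least $1/2$.
If $0<\delta\le1/e$ and $\alpha b\ge4L/\eps$, there is a billboard algorithm with a $(4\eps,40\delta)$-differentially private message that always achieves $\err\le(A+2)\alpha b$.
It runs the given algorithm more than $r$ times with probability at most $2^{-r}$.
\end{lemma}

\subsection{Smoothed Responses}

Let $\nu=\alpha/\ln(3\ell)$, so that $\eta=\alpha\nu$.
Given a \emph{clock} $\tau\in[0,1]$, prices $p$, and a set $S_i$ of \emph{live} bundles for each agent, put
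\[
u_{ik}=\tau v_{ik}-\langle a_{ik},p\rangle,\qquad
\phi_i=\nu\ln\Big(1+\sum_{k\in S_i}e^{u_{ik}/\nu}\Big),\qquad
F=b\|p\|_1+\sum_i\phi_i .
\]
The \emph{smoothed response} is $x_{ik}=e^{(u_{ik}-\phi_i)/\nu}$ for $k\in S_i$, and $x_{ik}=0$ otherwise.

\begin{lemma}\label{lem:smooth}
Let $0\le\theta\le\eta$, and let $\pi\ge0$ satisfy $\|\pi\|_1\le\eta$.
\begin{enumerate}
\item If $\tau$ rises by $\theta$, $p$ rises by $\pi$, and $S_i$ stays the same or shrinks, then the change in $\phi_i$ is at most $\sum_kx_{ik}\big((1+\alpha)\theta v_{ik}-(1-\alpha)\langle a_{ik},\pi\rangle\big)$.
\item If $p$ falls by $\pi$, with $\tau$ and $S_i$ fixed, then the change in $\phi_i$ is at most $(1+\alpha)\sum_kx_{ik}\langle a_{ik},\pi\rangle$.
\item $0\le\phi_i\le\sum_kx_{ik}u_{ik}+\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two parts, $u_{ik}/\nu$ changes by some $y_k\in[-\alpha,\alpha]$.
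With $S_i$ fixed, $\phi_i$ changes by
$\nu\ln\big(1+\sum_kx_{ik}(e^{y_k}-1)\big)\le\nu\sum_kx_{ik}(y_k+\alpha|y_k|)$.
Shrinking $S_i$ afterwards only lowers $\phi_i$.
For the third part, $\phi_i-\sum_kx_{ik}u_{ik}$ is $\nu$ times the entropy of a distribution on at most $\ell+1$ outcomes.
\end{proof}

\subsection{A Barrier Function}

For $d>0$, let $\psi(d)=1/\sinh^2d$. This function is decreasing, and $(1+\psi(d))^{-1/2}=\tanh d$.

\begin{lemma}\label{lem:barrier}
We have $|\psi'|=2\psi\sqrt{1+\psi}$ and $m\psi(\Lambda)\le s$. If $|\zeta|\le\frac14\tanh d$, then
\[
\psi(d+\zeta)\le\psi(d)+\psi'(d)\zeta+12\psi(d)(1+\psi(d))\zeta^2 .
\]
\end{lemma}

\begin{proof}
Differentiation gives the formula for $\psi'$, and also $\psi''=4\psi+6\psi^2$.
Since $\Lambda\ge1$, we have $\psi(\Lambda)\le2e^{-\Lambda}\le s/m$.
For $0\le y\le\frac14\tanh d$,
\[
\sinh(d-y)\ge(1-\sinh y/\tanh d)\sinh d\ge0.74\sinh d .
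\]
So $\psi\le2\psi(d)$ and $\psi''\le24\psi(d)(1+\psi(d))$ between $d$ and $d+\zeta$. Apply Taylor's theorem.
\end{proof}

\section{Our Algorithm}

Algorithm~\ref{alg} uses the parameters
\[
\kappa=\frac{\alpha b}{\Lambda},\qquad w=\frac n\kappa,\qquad A=10^{15},\qquad R_h=16^h,\qquad N_h=\lceil s/R_h^4\rceil .
\]
Let $K\ge0$ be the least integer with $R_K^4\ge s$, and let $T$ be the least power of $16$ that is at least $A^3mw^2/\nu$.
Since $R_K\le16s^{1/4}$, each $R_h$ with $h\le K$ divides $T$, and
\begin{equation}\label{eq:audits}
\sum_{h=1}^KR_h^3N_h\le\sum_{h=1}^K\Big(\frac s{R_h}+R_h^3\Big)=O(s).
\end{equation}

\begin{algorithm}[t]
\caption{Ascending Prices with Tests and Audits}\label{alg}
\textbf{Initialize} $p=0$. Every resource $j$ is \emph{dormant}, with \emph{slack} $d_j=\Lambda$, \emph{level} $h_j=0$, and $G_j=0$.

\smallskip
\textbf{Notation.} In round $t$, $x$ is the smoothed response to the current $p$ at clock $(t-1)/T$, with live sets $S_i=\{k:\langle a_{ik},p\rangle\le1\}$. Further,
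\[
z_j=\frac{(1-\alpha)\load_j(x)-b}{\kappa},\qquad W_j=G_j+d_j-\Lambda,\qquad \Psi=\sum_{j\in[m]}\psi(d_j).
\]
\textbf{For} $t=1,\dots,T$:
\begin{enumerate}
\item \emph{Tests.} Sweep through the dormant resources in order. The test of $j$ is positive with probability $e^{z_j-\Lambda}/(T+e^{z_j-\Lambda})$. On a positive test, wake $j$, add $\eta$ to $p_j$, and start a new sweep. Stop when a sweep has no positive test.
\item \emph{Prices.} Record $x^t=x$ and $z^t=z$. Add $z_j^t/T$ to $G_j$ for every $j$. For every awake $j$, let
\[
\pi_j^t=\frac{\alpha w}{sT}|\psi'(d_j)|,\qquad \xi_j^t\sim\mathcal N\Big(0,\ \frac1{T(\psi(d_j)+R_{h_j})}\Big),
\]
then add $\pi_j^t$ to $p_j$ and add $\xi_j^t-z_j^t/T$ to $d_j$. For dormant $j$, let $\pi^t_j=\xi_j^t=0$.
\item \emph{Audits.} For each $h\in[K]$ such that $T/R_h$ divides $t$: add fresh independent standard Gumbel noise to the $m$ scores $R_hW_j$, and select the $N_h$ largest. Wake each selected $j$ and set $h_j=\max\{h_j,h\}$.
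\item If some $d_j\le0$, or if $\Psi>As$, abort and output the zero allocation and zero prices.
\end{enumerate}
\textbf{Output} $\bar x=\frac1T\sum_tx^t$ and the final $p$.
\end{algorithm}

The message consists of the test outcomes, the slacks, and the selections.
It determines all prices and whether the run aborts, so this is a billboard algorithm.

\medskip\noindent\textbf{Noise Scales:}
The private quantity $G_j$ is the cumulative excess demand for $j$ in units of $\kappa$.
Its public estimate is $\Lambda-d_j$, and $W_j$ is the \emph{discrepancy} between the two.
The barrier keeps the estimate below $\Lambda$.
The term $\psi(d_j)$ in the variance of $\xi_j^t$ offsets the curvature of the barrier, and its total privacy cost is governed by $\Psi$ itself.
The term $R_{h_j}$ slows the growth of a discrepancy that an audit has found.

\medskip\noindent\textbf{Step Sizes:}
By~\eqref{eq:nb}, $|z_j|\le w$ and $w\ge1/\alpha$.
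Every executed round starts with $\Psi\le As$.
Lemma~\ref{lem:barrier} and the choice of $T$ then give
\begin{equation}\label{eq:steps}
\frac1T\le\eta,\qquad \|\pi^t\|_1\le\frac{3A^{3/2}\alpha w\sqrt s}{T}\le\eta,\qquad (1+As)w^2\le T .
\end{equation}
We regard the clock as advancing to $t/T$ with the price update in Step~2.
Thus Lemma~\ref{lem:smooth}(1) applies to every update.
There are at most $m$ positive tests, hence at most $T+m\le2T$ sweeps and $2mT$ tests.

\section{Utility and Time Complexity}

Write each Gaussian $\xi_j^t$ as its standard deviation times a standard normal variable.
In the next two subsections, we replace that variable by $0$ whenever its absolute value exceeds $\sqrt T/8$.
This changes the run with probability at most $2mTe^{-T/128}\le0.01$.
The modified variables are symmetric, have variance at most $1$, and are $1$-subgaussian.
By~\eqref{eq:steps}, each update now moves $d_j$ by at most $\frac14\tanh d_j$.
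In particular, the slacks stay positive.

\subsection{Discrepancy Lemma}

\begin{lemma}\label{lem:disc}
With probability at least $0.95$, $W_j\le1000\Lambda$ for every $j$ at the end of every executed round.
\end{lemma}

\begin{proof}
Initially $W_j=0$. In round $t$ it changes by $z_j^t/T$ if $j$ is dormant during Step~2, and by $\xi_j^t$ otherwise.
For $0\le h\le K$, let $g_h=200\Lambda2^{-h}$, and divide the rounds into $R_h$ consecutive \emph{$h$-epochs} of equal length.
Let $X_h$ be the set of resources $j$ for which at least one of the following happens:
\begin{enumerate}
\item[(a)] during some $h$-epoch, $W_j$ exceeds its value at the start of that epoch by more than $g_h$;
\item[(b)] $h\ge1$, and the noise of $j$ in some level-$h$ audit exceeds $R_hg_h$ in absolute value;
\item[(c)] $h\ge1$, and after $h_j$ first becomes at least $h$, $W_j$ exceeds its value at that moment by more than $g_h$.
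\end{enumerate}

\emph{The sets $X_h$ are small.}
Fix $j$ and $h$, and write $R=R_h$ and $g=g_h$.
Let $E_j$ be the running sum of $\ln(1+e^{z_j-\Lambda}/T)$ over the negative tests of $j$.
Each summand is minus the logarithm of the probability of that negative outcome.
So $e^{E_j}$, times the indicator that no test of $j$ has been positive, is a martingale of mean one.
Hence $E_j$ ever exceeds $Rg/4$ with probability at most $e^{-Rg/4}$.
Since $T\ge R$, Bernoulli's inequality gives, for every real $z$,
\[
z-\Lambda-\ln R\le\ln\big(1+e^{z-\Lambda}/R\big)\le\frac TR\ln\big(1+e^{z-\Lambda}/T\big).
\]
If $j$ is dormant in Step~2 of round $t$, the last sweep of that round tested it negatively at the value $z_j^t$.
So the dormant rounds in any initial segment of an epoch contribute at most $(\Lambda+\ln R+E_j)/R$ to $W_j$.
This is at most $g/2$ when $E_j\le Rg/4$.

The Gaussian increments have total variance parameter at most $1/R$ within an epoch.
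The same bound holds for all rounds after $h_j$ reaches $h$, taken together.
The maximal inequality for subgaussian martingales therefore bounds the probability of (a) by $e^{-Rg/4}+Re^{-Rg^2/8}$, and that of (c) by $e^{-Rg^2/2}$.
The probability of (b) is at most $2Re^{-Rg}$. In total,
\[
\Pr[j\in X_h]\le5R_h\exp(-25\Lambda4^h)\le e^{-\Lambda}R_{h+1}^{-5}.
\]
Now $me^{-\Lambda}=s/e$. By Markov's inequality, except with probability $\sum_{h\ge0}2/(eR_{h+1})<0.05$, we have $|X_h|<s/(2R_{h+1}^4)$ for all $h$.
Assume this holds. Then $X_K=\emptyset$, and $|X_{h-1}\cup X_h|\le N_h$ for $h\in[K]$.

\emph{Resources outside $X_h$ have small discrepancy.}
Let $\theta_h=g_0+4(g_1+\dots+g_h)$.
We show by induction on $h$ that $W_j\le\theta_h$ at all times if $j\notin X_h$.
For $h=0$ this is the negation of (a).

Let $h\ge1$ and $j\notin X_h$.
In a level-$h$ audit, only members of $X_{h-1}\cup X_h$ can have a noisy score above $R_h(\theta_{h-1}+g_h)$.
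There are at most $N_h$ of these, so every resource with such a score is selected.
In particular, $j$ is selected if $W_j>\theta_{h-1}+2g_h$.
Thus every $h$-epoch that starts with $h_j<h$ starts with $W_j\le\theta_{h-1}+2g_h$, and has $W_j\le\theta_{h-1}+3g_h$ throughout, because (a) fails.
After $h_j$ reaches $h$, the discrepancy gains at most another $g_h$, because (c) fails.
This completes the induction. Finally, $X_K=\emptyset$ and $\theta_K\le1000\Lambda$.
\end{proof}

\subsection{Approximate Optimality and Feasibility}

\begin{lemma}\label{lem:utility}
Algorithm~\ref{alg} achieves $\err(\bar x,p)\le A\alpha b$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
A subscript $t$ denotes the value at the end of round $t$.
Let $V_t=\frac1T\sum_{r\le t}\val(x^r)$.
Let $U$ be an allowance that starts at $2m\eta\kappa e^{-\Lambda}$ and falls by $\eta\kappa e^{-\Lambda}/T$ at each test.
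It stays nonnegative, and $U_0\le2\alpha n$ because $s\eta\le2$ and $\kappa\le\alpha n$.
Consider the potential
\[
Y_t=\frac{F_t-V_t+U_t}{\alpha n}+\frac{\Psi_t}s+1004 .
\]
Since $F_0\le\alpha n$ and $\Psi_0\le s$, we have $Y_0\le1008$.
Let $t^*$ be the first round in which the algorithm aborts or some $W_j$ exceeds $1000\Lambda$, and let $t^*=T$ if there is none.

\emph{A lower bound on $Y_t$.}
Fix $t\le t^*$, and let $\tau=t/T$ and $y=\frac1T\sum_{r\le t}x^r$.
Before round $t^*$ we have $G_j=W_j-d_j+\Lambda\le1001\Lambda$, and one round adds at most $w/T\le1$. Therefore
\begin{equation}\label{eq:load}
(1-\alpha)\load_j(y)=\tau b+\kappa G_j\le(\tau+1002\alpha)b .
\end{equation}
So $(1-\alpha)y/(\tau+1002\alpha)$ is a feasible allocation, which gives $V_t\le\tau\opt+1003\alpha n$.
A bundle that is not live has $u_{ik}<0$, so $\phi_i\ge\max\{0,\max_ku_{ik}\}$.
Weak duality gives $F_t\ge\tau\opt$. Hence
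\begin{equation}\label{eq:Y}
Y_t\ge1+\Psi_t/s\qquad(t\le t^*).
\end{equation}

\emph{The drift of $Y_t$.}
By Lemma~\ref{lem:smooth}, the change in $F$ at a positive test of $j$ is at most $-\eta\kappa z_j$.
The expected change at a test is thus at most
\[
\frac{e^{z_j-\Lambda}}T\,\eta\kappa\max\{0,-z_j\}\le\frac{\eta\kappa e^{-\Lambda}}T ,
\]
which the fall in $U$ cancels.

In Step~2, Lemma~\ref{lem:smooth} bounds the change in $(F-V)/(\alpha n)$ by
\[
\frac{\alpha\val(x^t)/T-\kappa\langle\pi^t,z^t\rangle}{\alpha n}\le\frac1T-\frac1{sT}\sum_{j\text{ awake}}|\psi'(d_j)|z_j^t .
\]
The increment $\zeta=\xi_j^t-z_j^t/T$ of an awake slack satisfies $(1+\psi(d_j))\E[\zeta^2]\le2/T$, by~\eqref{eq:steps}.
By Lemma~\ref{lem:barrier}, the expected change in $\Psi/s$ is at most
\[
\frac1{sT}\sum_{j\text{ awake}}|\psi'(d_j)|z_j^t+\frac{24\Psi_{t-1}}{sT}.
\]
The two sums cancel, and audits do not change $Y$.
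By~\eqref{eq:Y}, on the event $t\le t^*$,
\[
\E[Y_t\mid\text{rounds }1,\dots,t-1]\le Y_{t-1}+\frac{1+24\Psi_{t-1}/s}T\le\Big(1+\frac{24}T\Big)Y_{t-1}.
\]

\emph{Conclusion.}
It follows that $\E[Y_{t^*}]\le1008e^{24}\le A/10$, so $Y_{t^*}\le A$ with probability at least $0.9$.
Suppose this event and that of Lemma~\ref{lem:disc} both hold.
By~\eqref{eq:Y}, $\Psi_{t^*}<As$, so $t^*=T$ and the run does not abort.
Then
\[
D(p)-\val(\bar x)\le F_T-V_T\le A\alpha n,
\]
and~\eqref{eq:load} gives $\load_j(\bar x)\le b+A\alpha b$ for all $j$.
Including the modification of the noise, the failure probability is at most $0.1+0.05+0.01$.
\end{proof}

\subsection{Time Complexity}\label{sec:time}

Each sweep and each price update takes $O(nm\ell)$ time, and there are $O(s^{1/4})$ audits.
One run therefore takes $O(nm\ell T)$ time.
By~\eqref{eq:nb}, $w\le m\Lambda/\alpha^2$, so $T=O(m^3\Lambda^2\ln(3\ell)/\alpha^5)$ regardless of $n$.

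\section{Privacy}

\begin{lemma}\label{lem:privacy}
If $0<\delta\le1/e$ and $\kappa\ge C(\sqrt{sL}+L)/\eps$, the message of Algorithm~\ref{alg} is $(2\eps,4\delta)$-differentially private.
\end{lemma}

\begin{proof}
Fix a dataset and an agent $i$.
Compare it with the dataset in which all her values and demands are zero.
Let $Q$ and $Q'$ be the two distributions of the message, in either order.
It suffices to prove $Q'(S)\le e^\eps Q(S)+\delta$ for all $S$, since any two $i$-neighbors are linked by two such comparisons.

Fix a prefix of the message.
The prices, and hence the responses of the other agents, are the same on both datasets.
Let $y_j=\sum_ka_{ikj}x_{ik}\in[0,1]$ be the current demand of agent $i$, computed from her true data.
Then $z_j$ differs between the datasets by at most $y_j/\kappa$, and $W_j$ by at most $1/\kappa$.

Let $\lambda=1+2L/\eps$, so that $\lambda\le3L/\eps\le\kappa/2$.
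To each step of the message, with conditional likelihood ratio $\rho=dQ'/dQ$, we assign a \emph{charge} $\chi\ge0$.
The charge may depend on the outcome of the step, and will satisfy
\begin{equation}\label{eq:charge}
\E_Q\big[\rho^\lambda e^{-\lambda^2\chi/\kappa^2}\mid\text{prefix}\big]\le1 .
\end{equation}
We show that the charges sum to $O(s)$ along every message.

\emph{Tests.}
Suppose the test of $j$ is positive with probability $q$ under $Q$, and that its log-odds under $Q'$ are larger by $\gamma$, where $|\gamma|\le y_j/\kappa$.
Charge $y_j$ for a positive outcome and nothing for a negative one.
The left side of~\eqref{eq:charge} is at most
\[
\frac{1-q+qe^{\lambda\gamma-(\lambda\gamma)^2}}{(1-q+qe^\gamma)^\lambda}.
\]
The numerator is at most $1+q\lambda\gamma$, because $e^{u-u^2}\le1+u$ for $|u|\le1/2$.
The denominator is at least $1+q\lambda\gamma$, by Bernoulli's inequality. So~\eqref{eq:charge} holds.

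By Lemma~\ref{lem:smooth}, a positive test lowers $\phi_i$ by at least $(1-\alpha)\eta y_j$.
Moreover, $\phi_i$ starts at no more than $\alpha$, gains at most $(1+\alpha)/T$ in each Step~2, and is nonnegative.
So these charges sum to at most $2/\eta$.
They also sum to at most $m$, and hence to at most $2s$.

\emph{Slacks.}
For Gaussians with variance $\sigma^2$ and means differing by $\mu$, we have $\E_Q[\rho^\lambda]=\exp(\lambda(\lambda-1)\mu^2/(2\sigma^2))$.
We may thus charge Step~2
\[
\frac1T\sum_{j\text{ awake}}y_j\big(\psi(d_j)+R_{h_j}\big).
\]
The terms $\psi(d_j)$ contribute at most $As$ to this sum.
At most $R_hN_h$ resources have level $h\ge1$, so the terms $R_{h_j}$ with $h_j\ge1$ contribute $O(s)$ by~\eqref{eq:audits}.
An awake resource of level $0$ was woken by a test, and so has $p_j\ge\eta$.
Since live bundles cost at most $1$, the sum of $y_j$ over these resources is at most $\min\{m,1/\eta\}\le s$.
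Over $T$ rounds, the charges total $O(s)$.

\emph{Audits.}
Listing the top $N_h$ scores after adding Gumbel noise is equivalent to drawing $N_h$ resources without replacement, with probabilities proportional to $e^{R_hW_j}$~\cite{DuR}.
Each draw has $|\ln\rho|\le2R_h/\kappa$.
If $|\ln\rho|\le\gamma$ always, then $\E_Q[\rho^\lambda]\le e^{\lambda(\lambda-1)\gamma^2/2}$~\cite{BS}.
We may therefore charge $2R_h^2$ per draw.
There are at most $R_hN_h$ draws at level $h$, so the total is $O(s)$ by~\eqref{eq:audits}.

\emph{Composition.}
By~\eqref{eq:charge}, the running product of the factors $\rho^\lambda e^{-\lambda^2\chi/\kappa^2}$ is a supermartingale under $Q$.
So the likelihood ratio $\rho_*$ of the whole message satisfies
$\E_Q[\rho_*^\lambda]\le\exp(O(\lambda^2s/\kappa^2))\le e^L$.
Therefore $Q'[\rho_*>e^\eps]\le e^{L-(\lambda-1)\eps}=\delta$, as required.
\end{proof}

\section{Pure Privacy and Very Small $\delta$}

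The algorithm for $\delta=0$ publishes a single price vector, drawn by the exponential mechanism~\cite{MT}.
The score includes the smoothed dual objective.
This lets us charge the weight of every price vector to an approximate market equilibrium, so the size of the price grid does not enter the error.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Set the clock to $1$ and let all bundles be live.
Write $F(p)$ and $\load_j(p)$ for the resulting objective and loads.
By Lemma~\ref{lem:smooth}(3), $0\le\phi_i\le2$ and $\sum_kx_{ik}\langle a_{ik},p\rangle\le2$. In particular,
\begin{equation}\label{eq:pay}
\textstyle\sum_jp_j\load_j(p)\le2n .
\end{equation}
Let $M=\lceil2n/(b\eta)\rceil$ and
\[
r(p)=\max\Big\{0,\ \max_j(\load_j(p)-b),\ \max_{j:p_j>0}(b-\load_j(p))\Big\}.
\]
Publish $p\in\{0,\eta,\dots,M\eta\}^m$ with probability proportional to $\exp(-\eps(F(p)+r(p))/6)$, and let each agent take her smoothed response.
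One agent changes $F+r$ by at most $3$, so the message is $(\eps,0)$-differentially private.
By~\eqref{eq:nb}, the size of the grid is bounded independently of $n$, so enumeration takes time linear in $n$.

Suppose $r(p)\le4\alpha b$. Then~\eqref{eq:pay} gives $b\|p\|_1\le4n$, and Lemma~\ref{lem:smooth}(3) gives
\[
\textstyle D(p)\le F(p)\le\val(x)+\alpha n+\sum_jp_j(b-\load_j(p))\le\val(x)+17\alpha n .
\]
So $\err\le17\alpha b$. It remains to bound the probability that $r(p)>4\alpha b$.

Call $p$ \emph{stable} if no change of one coordinate by $\pm\eta$ within the grid lowers $F$ by more than $\eta\alpha b$.
Let $p$ be stable.
If $p_j<M\eta$, Lemma~\ref{lem:smooth}(1) gives $(1-\alpha)\load_j(p)\le(1+\alpha)b$.
If $p_j=M\eta$, then~\eqref{eq:pay} gives $\load_j(p)\le b$.
If $p_j>0$, Lemma~\ref{lem:smooth}(2) gives $(1+\alpha)\load_j(p)\ge(1-\alpha)b$.
Thus $r(p)\le3\alpha b$.

From any grid point $p$, repeated improving moves lead to a stable point $p'$ with $F(p)\ge F(p')+\alpha b\|p-p'\|_1$.
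Let $Z$ and $Z'$ be the sums of $e^{-\eps F/6}$ over all grid points and over the stable ones, respectively.
With $\Gamma=\eps\alpha b/6$,
\[
\frac Z{Z'}\le\sum_{y\in\mathbb Z^m}e^{-\eta\Gamma\|y\|_1}=\Big(1+\frac2{e^{\eta\Gamma}-1}\Big)^m,
\qquad
\Pr[r(p)>4\alpha b]\le\frac{e^{-4\Gamma}Z}{e^{-3\Gamma}Z'} .
\]
Our assumption gives $\Gamma\ge6s(1+|\ln(\eta m)|)$ and $\Gamma\ge2\ln(1/\beta)$.
If $\eta m\ge1$, then $\eta s\ge1$ and $\eta\Gamma\ge1+\ln(\eta m)$, so $\ln(Z/Z')\le4me^{-\eta\Gamma}\le2s$.
If $\eta m<1$, then $s=m$ and $\eta\Gamma\ge\eta m$, so $\ln(Z/Z')\le m\ln(3/(\eta m))$.
In both cases $\ln(Z/Z')\le\Gamma/2$, and the failure probability is at most $e^{-\Gamma/2}\le\beta$.
Lemma~\ref{lem:bill} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $b\ge C\Lambda(\sqrt{sL}+L)/(\alpha\eps)$, apply Lemma~\ref{lem:cert} to Algorithm~\ref{alg}, using Lemmas~\ref{lem:utility} and~\ref{lem:privacy} and Section~\ref{sec:time}.
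After adjusting $C$, this covers the cases $L\le s$ and $s=m$.

Otherwise $L>s$ and $s=\lceil1/\eta\rceil<m$.
Then $B=(s\Lambda+L)/(\alpha\eps)$ and $1+|\ln(\eta m)|\le2\Lambda$.
Apply Lemma~\ref{lem:cert} to the algorithm just described, with $\beta=1/2$.
In both cases, scale the allocation down by a factor $1+O(\alpha)$ and use Lemma~\ref{lem:bill}.
\end{proof}

\section{Hardness}

We use two lemmas of a standard kind, both proved in Appendix~\ref{app:hard}.
The first is a form of the lower bound for one-way marginals~\cite{BUV,SU}.
The second is a form of Kashin's theorem~\cite{Kashin}.

\begin{lemma}\label{lem:marg}
Let $d\ge1000$ and $\delta\le\eps^2/(100d)$.
There are an integer $k\ge\sqrt{d\min\{d,L\}}/(4000\eps)$ and a random dataset $X$ of $k$ rows in $\{\pm1\}^d$, with row average $\bar X$, such that every $(\eps,\delta)$-differentially private $\mathcal M$ with values in $[-1,1]^d$ has $\E\|\mathcal M(X)-\bar X\|_1>d/12$.
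\end{lemma}

\begin{lemma}\label{lem:kashin}
If $N\ge\max\{64d',4k\sqrt{d'}\}$, there are $\sigma^1,\dots,\sigma^N\in\{\pm1\}^{d'}$ such that every point of $[-k,k]^{d'}$ equals $\sum_lu_l\sigma^l$ for some $u\in[-1,1]^N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
An algorithm for one supply gives an algorithm for any larger supply, by scaling the demands down.
So it suffices, for each of the two terms in the bound, to rule out one supply of that order.
Each instance below has \emph{private} agents, whose data vary, and \emph{public} agents, whose data are fixed.
By joint privacy, the allocation to the public agents is $(\eps,\delta)$-differentially private in the data of the private agents.

\emph{The second term.}
Let $\lambda=\frac14\ln(1/\max\{\beta,\delta\})\ge1$, $k=\lfloor\lambda/\eps\rfloor$, and $b=\lfloor k/(10\alpha)\rfloor\ge k$.
Use one resource, $b$ public agents with value $1/2$ and demand $1$, and $k$ private agents with value $1$.
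If all private demands are $0$, an accurate allocation gives the public agents total mass at least $b-2\alpha n$.
If all are $1$, it gives them at most $b-k+2\alpha n$, which is smaller because $4\alpha n\le8\alpha b<k$.
Group privacy now yields the contradiction
\[
1-\beta\le e^\lambda(\beta+k\delta)\le100^{-3/4}+\sqrt\delta/\eps<0.2 .
\]

\emph{The first term: parameters.}
Let $c_0$ be a small absolute constant and $d=\lfloor c_0s\rfloor$.
If $d<1000$, then $\alpha\le c$ forces $m=s=O(1)$, and the second term already dominates up to a constant.
So assume $d\ge1000$. Take $k$ from Lemma~\ref{lem:marg}, and let
\[
q=\lfloor\log_2(m/d)\rfloor\ge\Lambda/2,\qquad N=\lfloor k/(100\alpha)\rfloor,\qquad b=q(N+k)/2 .
\]
This supply has the required order.

Split $[d]$ into at most $J=1+\lfloor\log_2\ell\rfloor$ blocks, each of size at most $d'=\lceil d/J\rceil$.
Since $s\le3J/\alpha^2$, we have $\alpha^2d'\le3c_0+\alpha^2$.
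Also $N\ge k/(200\alpha)$ and $k\ge\sqrt{d'}/4000$.
So Lemma~\ref{lem:kashin} applies to every block if $c_0$ and $c$ are small enough.
Concatenating over the blocks gives vectors $\sigma^1,\dots,\sigma^N\in\{\pm1\}^d$.

\emph{The instance.}
Use $d2^q\le m$ resources, indexed by $(f,y)\in[d]\times\{\pm1\}^q$.
A bundle of \emph{type} $(g,\sigma)\in[q]\times\{\pm1\}^d$ demands $(1+y_g\sigma_f)/2$ of resource $(f,y)$.
For each $g\in[q]$, draw an independent dataset $X^g$ from Lemma~\ref{lem:marg}, and create the following agents.
\begin{itemize}
\item For each row $\sigma$ of $X^g$, there is a private agent with one bundle, of type $(g,\sigma)$ and value $1$.
\item For each $l\in[N]$, there is a pair of public agents. Between them they list all bundles of type $(g,\sigma)$ in which $\sigma$ arises from $\sigma^l$ by negating a set of blocks. Each has value $1/2$. This is possible because $2^J\le2\ell$.
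\end{itemize}
Thus $n=q(2N+k)\le3qN$.

Given an allocation, let $\mu$ be its total mass, and let $\Delta$ be the mass that the private agents fail to receive.
Let $S_g\in\mathbb R^d$ be the mass-weighted sum of $\sigma$ over all bundles of a type $(g,\sigma)$.
The load on $(f,y)$ is $(\mu+\sum_gy_gS_{gf})/2$.
So the allocation is feasible exactly when $\mu+\max_f\sum_g|S_{gf}|\le2b$.
Its value is $(\mu+qk-\Delta)/2$.

With total mass one, the $l$-th public pair can contribute any multiple in $[-1,1]$ of $\sigma^l$, chosen separately on each block.
By Lemma~\ref{lem:kashin}, the public agents can therefore cancel $k\bar X^g$ exactly.
This gives an allocation with $\Delta=0$, $\mu=2b$ and all $S_g=0$, so $\opt\ge b+qk/2$.
Consequently, every $\alpha$-accurate allocation satisfies
\begin{equation}\label{eq:rigid}
\textstyle\Delta+\max_f\sum_g|S_{gf}|\le2\alpha n\le0.06\,qk .
\end{equation}

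\emph{Decoding.}
Let $\mathcal M_g$ be $-1/k$ times the public agents' contribution to $S_g$, clipped to $[-1,1]^d$.
For each $f$,
\[
\textstyle k\sum_g|\mathcal M_{gf}-\bar X^g_f|\le\Delta+\sum_g|S_{gf}| .
\]
By~\eqref{eq:rigid}, some $g$ has $\E\|\mathcal M_g-\bar X^g\|_1\le0.06d+2\beta d<d/12$.
Treating the other datasets as internal randomness, $\mathcal M_g$ is an $(\eps,\delta)$-differentially private function of $X^g$.
This contradicts Lemma~\ref{lem:marg}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cert}}\label{app:cert}

For a fixed message, one agent changes $\err$ by at most $2$, since $b\le n$.
Let $Z$ have density proportional to $e^{-\eps|z|/2}$ on $[-\alpha b,\alpha b]$.
A shift by at most $2$ changes this density by a factor of at most $e^\eps$ on the common support.
The mass outside the common support is at most $(e^\eps-1)/(2(e^{\eps\alpha b/2}-1))\le\delta$.

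A \emph{trial} runs the given algorithm, draws a fresh $Z$, and accepts if $\err+Z\le(A+1)\alpha b$.
Repeat trials until one accepts, and publish only its message.
An accepted message has $\err\le(A+2)\alpha b$, and each trial accepts with probability at least $1/2$.

The message and the verdict of one trial are together $(2\eps,2\delta)$-differentially private.
On two neighboring datasets, let $a,a'\ge1/2$ be the probabilities of acceptance, and let $\mu,\mu'$ be the probabilities of acceptance with a message in a given set.
Then $\mu\le e^{2\eps}\mu'+2\delta$ and $a'/a\le e^{2\eps}+4\delta$. Therefore
\[
\frac\mu a\le e^{2\eps}\,\frac{\mu'}{a'}\cdot\frac{a'}a+4\delta\le e^{4\eps}\frac{\mu'}{a'}+40\delta .
\]
The ratios $\mu/a$ and $\mu'/a'$ are the probabilities that the published message lies in the set. \qed

\section{Missing Proofs in the Hardness Section}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:marg}]
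Let $\lambda=\min\{d/1000,L/4\}\ge1$, $r=\lfloor\lambda/\eps\rfloor$, and $k'=\lfloor\sqrt{d/\lambda}/31\rfloor\ge1$.
Put $k=rk'\ge\sqrt{d\lambda}/(124\eps)$, which is as large as claimed.
Draw $P$ uniformly from $[-1,1]^d$.
Given $P$, draw independent rows $X_1,\dots,X_{k'}$ with independent coordinates and mean $P$.
The dataset contains $r$ copies of each.

Suppose $\E\|\mathcal M(X)-\bar X\|_1\le d/12$, and let $Z_i=\langle\mathcal M(X),X_i-P\rangle$.
We have $\E[P\mid X]=k'\bar X/(k'+2)$ and $\E\|\bar X\|_2^2\ge d/3$. Hence
\[
\sum_i\E[Z_i]=\frac{2k'}{k'+2}\,\E\langle\mathcal M(X),\bar X\rangle\ge\frac23\Big(\frac d3-\frac d{12}\Big)=\frac d6 .
\]
Define $Z_i'$ like $Z_i$, except that in the input to $\mathcal M$ the copies of $X_i$ are replaced by copies of a fresh row.
Hoeffding's inequality gives $\Pr[Z_i'>u]\le e^{-u^2/(2d)}$ for $u\ge0$.
Group privacy gives $\Pr[Z_i>u]\le e^\lambda(\Pr[Z_i'>u]+r\delta)$.
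Also $Z_i\le2d$, and $re^\lambda\delta\le e^{2\lambda}\delta/\eps\le\sqrt\delta/\eps\le1/(10\sqrt d)$.
Integrating over $u\in[0,2d]$,
\[
\E[Z_i]\le\sqrt{2d\lambda}+\sqrt{\pi d/2}+\sqrt d/5\le5\sqrt{d\lambda}.
\]
So $\sum_i\E[Z_i]\le5d/31<d/6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kashin}]
Choose the $\sigma^l$ independently and uniformly.
For a unit vector $p$, Khintchine's inequality gives $\E|\langle\sigma^l,p\rangle|\ge1/2$.
By symmetrization and the contraction inequality for Rademacher averages,
\[
\E\sup_{\|p\|_2=1}\sum_l\Big(\E|\langle\sigma^l,p\rangle|-|\langle\sigma^l,p\rangle|\Big)\le2\,\E\Big\|\sum_l\sigma^l\Big\|_2\le2\sqrt{Nd'}\le\frac N4 .
\]
So some choice satisfies $\sum_l|\langle\sigma^l,p\rangle|\ge\frac N4\|p\|_2\ge k\|p\|_1$ for all $p$.
The left side is the support function of the convex set $\{\sum_lu_l\sigma^l:u\in[-1,1]^N\}$, and the right side is that of $[-k,k]^{d'}$.
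The first set therefore contains the second.
\end{proof}

\end{document}
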